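\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Subdiffusive reaction systems]{The global attractor conjecture for subdiffusive reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the global attractor conjecture for complex balanced reaction-diffusion systems with a Caputo time derivative of order $\alpha\in(0,1)$. The dimension, the positive diffusion coefficients and the order of the reactions are arbitrary, and boundary equilibria are allowed. We first construct global renormalised solutions. If the initial data are bounded and contain every species, each such solution becomes bounded after a finite time and converges uniformly to the positive equilibrium. The exact rate is $t^{-\alpha}$, and the leading term solves a linear elliptic system. The convergence holds for a general class of entropy-dissipating kinetics, for which it is false when $\alpha=1$.
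\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 35R11, 35K57, 35B40, 35B65, 80A30

\medskip
\noindent{\bf Keywords:} Subdiffusion; Chemical reaction networks; Global attractor conjecture; Renormalised solutions; Eventual regularity.

\section{Introduction and main results}

We study the large time behaviour of chemical reactions whose speed is limited by subdiffusion. Let $N$ species take part in reactions $y_r\to y_r'$, $r=1,\dots,R$, with complexes $y_r,y_r'\in(\{0\}\cup[1,\infty))^N$ and rate constants $\kappa_r>0$. Mass action kinetics gives the reaction term
\begin{equation}\label{massaction}
f(u)=\sum_{r=1}^R\kappa_ru^{y_r}(y_r'-y_r),\qquad u^y=\prod_{i=1}^Nu_i^{y_i}.
\end{equation}
Let $\Omega\subset\R^d$ be a bounded connected domain with $C^\infty$ boundary and outer normal $\mathbf n$. Given $\alpha\in(0,1)$ and $d_1,\dots,d_N>0$, the concentrations $u=(u_1,\dots,u_N)$ solve
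\begin{equation}\label{system}
\begin{aligned}
\partial_t^\alpha u_i-d_i\Delta u_i&=f_i(u),&&x\in\Omega,\ t>0,\\
\nabla u_i\cdot\mathbf n&=0,&&x\in\partial\Omega,\ t>0,\\
u_i(x,0)&=u_{i,0}(x),&&x\in\Omega.
\end{aligned}
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative,
\[
\partial_t^\alpha w(t)=\int_0^tk(t-s)w'(s)\,ds,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
\]
The memory acts on both transport and reaction. Models of this type for subdiffusion-limited reactions go back to \cite{SWT,YAL}.

The network is \emph{complex balanced} if there is $u_*\in(0,\infty)^N$ with
\begin{equation}\label{CB}
\sum_{r:\,y_r=y}\kappa_ru_*^{y_r}=\sum_{r:\,y_r'=y}\kappa_ru_*^{y_r}\qquad\text{for every complex }y.
\end{equation}
Each positive stoichiometric class then contains exactly one positive equilibrium. Its closure may also contain \emph{boundary equilibria}, at which some species are absent. The global attractor conjecture, formulated by Horn \cite{Horn} for ordinary differential equations, says that the positive equilibrium attracts every solution in which all species are initially present. For \eqref{system} this raises two further questions: whether global solutions exist, and whether they are bounded for large times.

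The following is known about these questions.
\begin{itemize}
\item For the equation $u'=f(u)$, a proof of the conjecture was proposed in \cite{Cra}. The conjecture also follows from the persistence theorem of the recent preprint \cite{OAI}; see \cite{LH} for an account of this and of its formal verification.
\item For \eqref{system} with $\alpha=1$, Fischer \cite{Fis15} constructed global renormalised solutions. They converge to equilibrium in $L^1$ when there are no boundary equilibria \cite{DFT,FT}. Boundary equilibria have been treated for particular networks or diffusion coefficients \cite{DFT,CJPT,CMT}, and for data close to the positive equilibrium \cite{Tang}.
\item For $\alpha<1$, the local theory and global results for systems of special structure are in \cite{GW,AKL}. Feng and Yamamoto \cite{FY} obtain weak solutions for two species with mass control and equal diffusion coefficients. They point out that the technique used for unequal coefficients when $\alpha=1$ does not carry over. Douaifia, Abdelmalek and Kirane \cite{DAK} prove global existence for one reversible reaction between two species, with fractional Laplacians and under conditions on the parameters. An entropy method for linear Fokker--Planck equations with memory is developed in \cite{KZ}.
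\end{itemize}
To our knowledge, neither global existence nor convergence was known for general complex balanced networks when $\alpha<1$, even without boundary equilibria.

We prove both, using only the thermodynamic structure of $f$. Write $\R^N_+=[0,\infty)^N$. We assume that there are a subspace $S\subset\R^N$ and a point $u_*\in(0,\infty)^N$ such that
\begin{itemize}
\item[(A1)] $f:\R^N_+\to S$ is locally Lipschitz;
\item[(A2)] $f(u)\cdot\log(u/u_*)\le0$ for all $u\in(0,\infty)^N$;
\item[(A3)] equality holds in (A2) only if $\log(u/u_*)\in S^\perp$.
\end{itemize}
Complex balanced networks satisfy these conditions with $S=\operatorname{span}\{y_r'-y_r\}$. If the spatial average $\overline u_0$ is positive, there is a unique $u_\infty\in(0,\infty)^N$ with
\begin{equation}\label{uinfty}
u_\infty-\overline u_0\in S,\qquad\log(u_\infty/u_*)\in S^\perp.
\end{equation}
Both facts are recalled in Section \ref{sec:prelim}. The relative entropy is
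\[
h(a|b)=\sum_{i}\Big(a_i\log\frac{a_i}{b_i}-a_i+b_i\Big),
\]
and renormalised solutions are introduced in Definition \ref{def}.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $d\ge1$, and let $f$ satisfy {\rm(A1)} and {\rm(A2)}. Let $u_0:\Omega\to\R^N_+$ be measurable with $h(u_0|u_*)\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] System \eqref{system} has a global renormalised solution.
\end{itemize}
Assume also {\rm(A3)} and $u_{i,0}\not\equiv0$ for all $i$, and let $u$ be any renormalised solution.
\begin{itemize}
\item[(ii)] As $t\to\infty$ outside a null set, $\int_\Omega h(u(t)|u_\infty)\,dx\to0$.
\item[(iii)] If $u_0$ is bounded, there is $T$ such that $u$ is bounded and H\"older continuous on $\overline\Omega\times[T,\infty)$, and $\|u(t)-u_\infty\|_\infty\to0$.
\item[(iv)] If $u_0$ is bounded and $f$ is the complex balanced mass action term \eqref{massaction}, then
\begin{equation}\label{expansion}
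\Big\|u(t)-u_\infty-\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,w\Big\|_\infty=O(t^{-2\alpha})\qquad\text{as }t\to\infty,
\end{equation}
where $w$ is the unique solution of
\begin{equation}\label{profile}
-\operatorname{diag}(d_i)\Delta w-Df(u_\infty)w=u_0-u_\infty,\qquad\nabla w_i\cdot\mathbf n=0,\qquad\overline w\in S.
\end{equation}
\end{itemize}
\end{theorem}

We add three comments on the statement.
\begin{itemize}
\item There is no growth condition on $f$ and no condition on boundary equilibria. Nonnegative weak solutions that are bounded on finite time intervals are renormalised solutions (Corollary \ref{bounded}), so the theorem applies to them.
\item The profile $w$ vanishes only if $u_0\equiv u_\infty$. Hence $t^{-\alpha}$ is the exact rate for all other data. Moreover $w$ depends linearly on $u_0-u_\infty$ within a stoichiometric class, however large the data are.
\item Under (A1)--(A3), part (ii) is false for $\alpha=1$, even for spatially constant solutions (Section \ref{sec:memory}). In this generality the convergence is caused by the memory.
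\end{itemize}

The proof rests on the remainder in the chain rule for $\partial_t^\alpha$, which is the ``fundamental identity'' of \cite{Zac}. For the entropy, this remainder contains the term $k(t)h(u_0|u(t))$. The solution appears in the \emph{second} argument, so $h(u_0|u(t))$ becomes large when a species approaches extinction. The kernel $k$ decays slowly enough for this term to exclude all boundary equilibria at once. The same remainder gives compactness in time, and this lets us adapt the truncation method of \cite{Fis15}.

To pass from entropy to uniform convergence, we show that closeness to a smooth function improves from one scale to the next. This follows the pattern of partial regularity theory \cite{GS}. We measure closeness by a relative entropy, as in \cite{BRZ}, truncated as in \cite{Fis17}. Because of the memory, possible singularities at early times influence all later times. We control them by a bound on the history that is uniform in $x$. Finally, the spectral gap of the linearised system \cite{Tang} gives \eqref{expansion}.

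\medskip
{\bf Notations:} We write $Q=\Omega\times(0,\infty)$ and $Q_T=\Omega\times(0,T)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the average over $\Omega$ is $\overline w$, and $e^{s\Delta}$ is the Neumann heat semigroup. The indicator of $\{t>T\}$ is $\one_T$. Functions such as $\sqrt u$, $\log u$ and $u+\delta$ act componentwise. We put $\sigma(u)=\sum_iu_i$ and $d_*=\min\{1,d_1,\dots,d_N\}$.

\medskip
Section \ref{sec:prelim} collects facts about the entropy and the memory operator. Solutions are constructed in Section \ref{sec:existence}. Section \ref{sec:entropy} proves the decay of the entropy, and Section \ref{sec:regularity} the regularity estimate. Theorem \ref{main} is proved in Section \ref{sec:proof}. The last section discusses the role of the memory.

\section{Entropy and the memory operator}\label{sec:prelim}

With the usual conventions, $h:\R^N_+\times\R^N_+\to[0,\infty]$ is jointly convex and lower semicontinuous, and $h(a|b)\ge|\sqrt a-\sqrt b|^2$. If $\overline u_0>0$, the strictly convex function $h(\cdot|u_*)$ has a unique minimiser on $(\overline u_0+S)\cap\R^N_+$. The minimiser is positive and is characterised by \eqref{uinfty}. If \eqref{massaction} and \eqref{CB} hold, then
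\[
-f(u)\cdot\log(u/u_*)=\sum_{r=1}^R\kappa_ru_*^{y_r}\,h\big((u/u_*)^{y_r}\,\big|\,(u/u_*)^{y_r'}\big).
\]
This gives (A2) and (A3). In this case $u_\infty$ is again a complex balanced equilibrium \cite{HJ}.

As in \cite{ACV}, we extend functions of time by their initial value to $t\le0$. With $\nu(s)=-k'(s)=\alpha s^{-1-\alpha}/\Gamma(1-\alpha)$, the Caputo derivative and its adjoint become
\[
\D w(t)=\int_0^\infty\big(w(t)-w(t-s)\big)\nu(s)\,ds,\qquad
\D^*\psi(t)=\int_0^\infty\big(\psi(t)-\psi(t+s)\big)\nu(s)\,ds.
\]
Let $w,J,g$ be integrable on each $Q_T$, with $w=w_0\in L^1(\Omega)$ for $t\le0$. Throughout the paper, the equation $\D w-\dv J=g$ means that
\begin{equation}\label{weak}
\int_{\Omega\times\R}w\,\D^*\psi+\int_QJ\cdot\nabla\psi=\int_Qg\psi
\qquad\text{for all }\psi\in C_c^\infty(\overline\Omega\times\R).
\end{equation}
This includes the initial condition and the no-flux condition. We read $\Delta$ as $\dv\nabla$, and we test inequalities with $\psi\ge0$. An equation holds for $t<T$, or for $t>T$, if \eqref{weak} holds for test functions supported there. Since $\int_\R\D^*\psi\,dt=0$, the first integral equals $\int_Q(w-w_0)\D^*\psi$. So only the values of $\psi$ for $t>0$ matter.

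If $\beta(t)$ is smooth, bounded and Lipschitz, then
\begin{equation}\label{product}
\D(\beta w)=\beta\D w+\int_0^\infty\big(\beta(t)-\beta(t-s)\big)w(t-s)\nu(s)\,ds.
\end{equation}

For $\lambda\ge0$, the causal fundamental solution of $\D+\lambda$ is $\ell_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)>0$. Here $E_{\alpha,\alpha}$ and $E_\alpha$ are the Mittag-Leffler functions \cite{GKMR}. We have $\lambda\int_0^t\ell_\lambda=1-E_\alpha(-\lambda t^\alpha)$, and $E_\alpha(-s)$ decreases from $1$ to $0$ on $[0,\infty)$. For fixed $\lambda>0$,
\begin{equation}\label{ML}
C^{-1}\min\{t^{\alpha-1},t^{-1-\alpha}\}\le\ell_\lambda(t)\le C\min\{t^{\alpha-1},t^{-1-\alpha}\}.
\end{equation}
Let $y,g\in L^1(0,T)$, with $y=y_0$ for $t\le0$. Convolving the distribution $(\D+\lambda)(y-y_0)$ with $\ell_\lambda$ gives the comparison principle
\begin{equation}\label{comparison}
\D y+\lambda y\le g\ \text{ for }t<T\quad\Longrightarrow\quad
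y\le y_0E_\alpha(-\lambda t^\alpha)+\ell_\lambda*g\ \text{ a.e. in }(0,T).
\end{equation}

Let $\gamma_s(t)=s^{-1/\alpha}\gamma_1(s^{-1/\alpha}t)$ be the one-sided stable probability density, with Laplace transform $e^{-s\lambda^\alpha}$ \cite{Zol}. It is smooth on $\R$, vanishes for $t\le0$, and satisfies
\begin{equation}\label{stable}
\gamma_1(t)+|\gamma_1'(t)|\le C(1+|t|)^{-1-\alpha},\qquad\partial_s\gamma_s=-\D\gamma_s,\qquad\int_0^\infty e^{-\lambda s}\gamma_s\,ds=\ell_\lambda.
\end{equation}
For $s$ in a bounded interval, the Neumann heat kernel satisfies (see e.g.\ \cite{Mora})
\begin{equation}\label{Gauss}
p_s(x,y)+\sqrt s\,\big(|\nabla_xp_s(x,y)|+|\nabla_yp_s(x,y)|\big)\le Cs^{-d/2}e^{-|x-y|^2/(Cs)}.
\end{equation}

\begin{lemma}\label{Duhamel}
Let $L$ be a constant matrix, and let $A=-\operatorname{diag}(d_i)\Delta-L$ with Neumann conditions. Put
\[
P_sv(t)=\int_0^\infty\gamma_s(t')\,e^{-sA}v(t-t')\,dt'.
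\]
Suppose that $v,\nabla v,F,g$ are integrable on $Q_T$ and vanish for $t\le0$, and that $\D v+Av=\dv F+g$ for $t<T$. Then, in $Q_T$,
\[
v=P_sv+\int_0^sP_{s'}(\dv F+g)\,ds'\qquad\text{for all }s>0,
\]
where $P_s\dv$ is defined by duality.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(Q_T)^N$. The function $P_s^*\psi$ is smooth, satisfies the Neumann condition and is supported in $\{t<T\}$. Also $\partial_sP_s^*\psi=-(\D^*+A^*)P_s^*\psi$. Use it as a test function and integrate in $s$.
\end{proof}

We fix the exponents $q=\frac{2(d+1)}{d+1-\alpha}>2$ and $p\in(2,q)$.

\begin{lemma}\label{Sobolev}
Let $0<r\le1$ and $\tau=r^{2/\alpha}$, and let $I$ be an interval of length $2\tau$. Then
\begin{multline*}
\Big(\frac1{r^d\tau}\int_{\Omega\times I}|w|^q\Big)^{2/q}\\
\le\frac C{r^d\tau}\int_{\Omega\times I}\Big(|w|^2+r^2|\nabla w|^2+r^2\int_{\{s>0:\,t-s\in I\}}|w(t-s)-w(t)|^2\nu(s)\,ds\Big),
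\end{multline*}
with $C$ independent of $r$ and $I$.
\end{lemma}

\begin{proof}
Extend $w$ to $\R^d$ by an operator that is bounded on $L^2$ and on $H^1$. Since $r\le1$, this changes the right-hand side by at most a constant factor. Rescale $x$ by $r$ and $t$ by $\tau$, and extend in time by reflection and a cutoff. The claim follows from
$L^2(\R;H^1(\R^d))\cap H^{\alpha/2}(\R;L^2(\R^d))\subset H^{\alpha/2}(\R^{d+1})\subset L^q(\R^{d+1})$.
\end{proof}

\section{Renormalised solutions}\label{sec:existence}

In this section we assume only (A1) and (A2). Let $\mathcal X$ be the set of smooth functions on $\R^N_+$ that are constant outside a bounded set. Each $\xi\in\mathcal X$ is a Lipschitz function of $\sqrt u$. Put $B_\xi(a,b)=\xi(a)-\xi(b)-D\xi(b)\cdot(a-b)$ and
\begin{align*}
J_\xi&=\sum_id_i\,\partial_i\xi(u)\nabla u_i,\\
G_\xi&=\sum_{i,j}d_i\,\partial_{ij}\xi(u)\nabla u_i\cdot\nabla u_j+\int_0^\infty B_\xi\big(u(t-s),u(t)\big)\nu(s)\,ds,\\
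\mu&=|\nabla\sqrt u|^2+\int_0^\infty h\big(u(t-s)\,|\,u(t)\big)\nu(s)\,ds.
\end{align*}
Equation \eqref{renorm} below is the result of formally multiplying \eqref{system} by $D\xi(u)$. The function $\mu$ measures the entropy dissipated by diffusion and memory.

\begin{definition}\label{def}
A function $u:\Omega\times\R\to\R^N_+$ with $u=u_0$ for $t\le0$ is a {\normalfont renormalised solution} of \eqref{system} if $\sqrt u\in L^2(0,T;H^1(\Omega)^N)$ and $h(u|u_*),\mu\in L^1(Q_T)$ for all $T$, and
\begin{equation}\label{renorm}
\D\xi(u)-\dv J_\xi+G_\xi=D\xi(u)\cdot f(u)\qquad\text{for all }\xi\in\mathcal X.
\end{equation}
\end{definition}

To see that $G_\xi$ is integrable, use Taylor's formula
\begin{equation}\label{Taylor}
B_\xi(a,b)=\int_0^1(1-\vartheta)\,(a-b)^\top D^2\xi\big(b+\vartheta(a-b)\big)(a-b)\,d\vartheta.
\end{equation}
With $\operatorname{diag}(1/u_i)$ in place of $D^2\xi(u)$, and with $0/0=0$, the right-hand side equals $h(a|b)$ for all $a,b\in\R^N_+$. Hence
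\begin{equation}\label{key}
|B_\xi(a,b)|\le N[\xi]\,h(a|b),\qquad|G_\xi|\le C[\xi]\,\mu,
\qquad\text{where }[\xi]=\sup_{u,i,j}\sqrt{u_iu_j}\,|\partial_{ij}\xi(u)|.
\end{equation}

We use a logarithmic version of the truncations in \cite{Fis15}. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $M\ge3$ let
\[
\chi_M(u)=\chi\Big(\frac{\log\sigma(u)}{\log M}\Big),\qquad\varphi_i^M(u)=\chi_M(u)u_i+(1-\chi_M(u))M.
\]
Then $\varphi_i^M\in\mathcal X$. We have $\varphi^M(u)=u$ if $\sigma(u)\le M$, and $\sigma(\varphi^M(u))\ge M$ otherwise. For $j=1,2$ we have $|D^j\chi_M|\le C/(\sigma^j\log M)$, and $|u_i-M|\le\sigma$ when $\sigma\ge M$. Therefore
\begin{equation}\label{trunc}
0\le\varphi_i^M\le\sigma,\qquad|D\varphi_i^M|\le C,\qquad[\varphi_i^M]\le\frac C{\log M}.
\end{equation}

\begin{lemma}\label{isweak}
Let $u$ be a renormalised solution. Then $\D u_i-d_i\Delta u_i=f_i(u)$ holds for every test function $\psi$ such that $f(u)$ is integrable on $Q\cap\operatorname{supp}\psi$.
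\end{lemma}

\begin{proof}
Take $\xi=\varphi_i^M$ and let $M\to\infty$. By \eqref{key} and \eqref{trunc}, $G_\xi\to0$ in $L^1(Q_T)$. The other terms converge by dominated convergence.
\end{proof}

\begin{proposition}\label{existence}
If $u_0\ge0$ and $h(u_0|u_*)\in L^1(\Omega)$, a renormalised solution exists.
\end{proposition}

\begin{proof}
{\bf Step 1: approximation.} Letting $u_i\to0$ in (A2) shows that $f_i\ge0$ on $\{u_i=0\}$. For $n\ge3$, the function $f^n=\chi_nf$ is globally Lipschitz in the maximum norm, with some constant $L_n$. Thus $f_i^n(u)+L_nu_i\ge0$. Choose $\eps_n\le1/n$ with $\lambda_n:=k(\eps_n)>L_n$. Let $\D_n$ be defined like $\D$, with $\nu$ replaced by its restriction to $(\eps_n,\infty)$.

Put $u^n=\min\{u_0,n\}+1/n$ for $t\le0$. For $t>0$ we solve $\D_nu_i^n-d_i\Delta u_i^n=f_i^n(u^n)$ with Neumann conditions, that is,
\[
u_i^n(t)=(\lambda_n+L_n-d_i\Delta)^{-1}\Big[f_i^n(u^n(t))+L_nu_i^n(t)+\int_{\eps_n}^\infty u_i^n(t-s)\nu(s)\,ds\Big].
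\]
On successive time intervals of length $\eps_n$, the integral is already known, and it is at least $k(t+\eps_n)/n$. The right-hand side defines a contraction of $L^\infty(\Omega;\R^N_+)$ with constant $2L_n/(\lambda_n+L_n)<1$. We obtain a solution that is continuous in $t>0$ with values in $H^2(\Omega)\cap C^1(\overline\Omega)$. On each $Q_T$ it lies between two positive constants.

For every smooth $\xi$ on $(0,\infty)^N$ we then have, pointwise,
\begin{equation}\label{approx}
\D_n\xi(u^n)-\dv J_\xi^n+G_\xi^n=D\xi(u^n)\cdot f^n(u^n).
\end{equation}
Here $J^n_\xi$, $G^n_\xi$ and $\mu^n$ are formed with $u^n$ and the truncated kernel. They satisfy \eqref{key}.

\smallskip
{\bf Step 2: compactness.} Take $\xi=h(\cdot|u_*)$, for which $B_\xi(a,b)=h(a|b)$. The entropy $H_n=\int_\Omega h(u^n|u_*)$ satisfies $\D_nH_n+d_*\int_\Omega\mu^n\le0$. Induction over the time intervals gives $H_n(t)\le H_n(0)\le C$. Moreover
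\[
\int_0^T\D_nH_n\,dt=\int_{\eps_n}^\infty\nu(s)\int_{T-s}^T\big(H_n(t)-H_n(0)\big)\,dt\,ds\ge-C\int_0^\infty\min\{s,T\}\nu(s)\,ds.
\]
Hence $\int_{Q_T}\mu^n\le C_T$.

For fixed $\delta>0$, the averages $w^n_\delta(t)=\delta^{-1}\int_\delta^{2\delta}\sqrt{u^n(t-s)}\,ds$ are bounded in $H^1(\Omega\times(2\delta,T))$. For $\eps_n\le\delta$,
\[
\|\sqrt{u^n}-w^n_\delta\|_{L^2(Q_T)}^2\le\frac{C_T}{\delta\nu(2\delta)}\le C_T\delta^\alpha,\qquad\|\sqrt{u^n}\|^2_{L^2(Q_{2\delta})}\le C\delta.
\]
So, along a subsequence, $\sqrt{u^n}\to\sqrt u$ a.e., strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1)$, for every $T$. By lower semicontinuity, $u$ has the integrability required in Definition \ref{def}.

Take $\xi=\varphi_i^M$ in \eqref{approx}. The fluxes $J^n_\xi$ converge weakly in $L^2(Q_T)$, the reaction terms converge boundedly, and $\|G^n_\xi\|_{L^1(Q_T)}\le C_T/\log M$. Put $v=\varphi^M(u)$, $J_i=J_{\varphi_i^M}$ and $g_i=D\varphi_i^M(u)\cdot f(u)$. For test functions $\phi$ supported in $\{t<T\}$ we obtain
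\begin{equation}\label{defect}
\Big|\int_{\Omega\times\R}v_i\D^*\phi+\int_Q(J_i\cdot\nabla\phi-g_i\phi)\Big|\le\frac{C_T}{\log M}\sup|\phi|.
\end{equation}

\smallskip
{\bf Step 3: the chain rule.} Let $\Pi_\delta$ be the composition of $e^{\delta\Delta}$ with convolution in time by a mollifier supported in $(0,\delta)$. The function $v^\delta=\Pi_\delta v$ is smooth, bounded and nonnegative.

It converges to $v$ in $L^2(0,T;H^1)$. Indeed, the contribution of negative times has squared norm at most $\delta\|e^{\delta\Delta}\varphi^M(u_0)\|_{H^1}^2$, which tends to zero by the spectral theorem. Next, $|v(t-s)-v(t)|^2\le C_Mh(u(t-s)|u(t))$. So the increments $v(t-s)-v(t)$ are square integrable on $\Omega\times(-\infty,T)\times(0,\infty)$ for the measure $dx\,dt\,\nu(s)ds$. The increments of $v^\delta$ converge to them in this $L^2$ space.

Fix $\xi\in\mathcal X$ and a test function $\psi$ supported in $\{t<T\}$. Insert $\phi=\Pi_\delta^*\big(\psi\,\partial_i\xi(v^\delta)\big)$ into \eqref{defect} and sum over $i$. The first term becomes
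\[
\int_{\Omega\times\R}\psi\,D\xi(v^\delta)\cdot\D v^\delta
=\int_{\Omega\times\R}\xi(v^\delta)\D^*\psi+\int_Q\psi\int_0^\infty B_\xi\big(v^\delta(t-s),v^\delta(t)\big)\nu(s)\,ds.
\]
Since $|B_\xi(a,b)|\le C|a-b|^2$, the two convergences above allow us to let $\delta\to0$. We find that
\begin{multline}\label{almost}
\int_{\Omega\times\R}\xi(v)\D^*\psi+\int_Q\psi\int_0^\infty B_\xi\big(v(t-s),v(t)\big)\nu(s)\,ds\\
+\sum_i\int_Q\Big(J_i\cdot\nabla\big(\psi\,\partial_i\xi(v)\big)-g_i\,\psi\,\partial_i\xi(v)\Big)=O\Big(\frac1{\log M}\Big).
\end{multline}

Let $M$ be so large that $\xi$ is constant on $\{\sigma\ge M/2\}$. Then $\xi(v)=\xi(u)$ and $D\xi(v)=D\xi(u)$. On the support of $D\xi(u)$ we have $J_i=d_i\nabla u_i$ and $g_i=f_i(u)$. Furthermore
\[
B_\xi\big(\varphi^M(a),\varphi^M(b)\big)=B_\xi(a,b)-\sum_i\partial_i\xi(b)B_{\varphi_i^M}(a,b),
\]
because $B_{\varphi_i^M}(a,b)=\varphi_i^M(a)-a_i$ when $\sigma(b)<M$. By \eqref{key} and \eqref{trunc}, the last sum contributes $O(1/\log M)$ to \eqref{almost}. Letting $M\to\infty$ gives \eqref{renorm}.
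\end{proof}

\begin{corollary}\label{bounded}
Let $u\ge0$ solve \eqref{system} in the sense of \eqref{weak}, with $u_0$ bounded. If $u\in L^\infty(Q_T)$ and $\nabla u\in L^1(Q_T)$ for all $T$, then $u$ is a renormalised solution.
\end{corollary}

\begin{proof}
Fix $T$ and choose $M\ge3$ with $\sigma(u)\le M$ in $Q_T$. Let $\tilde u$ be a renormalised solution for the data $u_0$ and the bounded, globally Lipschitz term $\chi_Mf$. By Lemma \ref{isweak}, $u$ and $\tilde u$ solve the same equation for $t<T$. Lemma \ref{Duhamel} with $L=0$ and $s\to\infty$ gives $\|u-\tilde u\|_1\le C\ell_0*\|u-\tilde u\|_1$ on $(0,T)$. Iterating this inequality yields $u=\tilde u$ in $Q_T$.
\end{proof}

\section{Decay of the entropy}\label{sec:entropy}

From now on (A1)--(A3) hold, $\overline u_0>0$, and $u$ is an arbitrary renormalised solution. Define
\[
\mathcal R(a)=\min\big\{1,a_1,\dots,a_N,-f(a)\cdot\log(a/u_*)\big\}
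\]
on $(0,\infty)^N$, and put $\mathcal R=0$ on $\partial\R^N_+$. This function is continuous, bounded and nonnegative. The next two results adapt arguments of \cite{Fis17}.

\begin{lemma}\label{entropy}
Let $c\in(0,\infty)^N$ satisfy $\log(c/u_*)\in S^\perp$. Put $\eta=h(\cdot|c)$ and $m=\sum_id_i\,h(u_i|c_i)$. Then $J_\eta=\nabla m\in L^1(Q_T)$ for all $T$, and
\begin{equation}\label{local}
\D\eta(u)-\dv J_\eta+d_*\mu+\mathcal R(u)\le0.
\end{equation}
\end{lemma}

\begin{proof}
For $M\ge1$ and $0<\delta<1/2$, use in \eqref{renorm} the function
\[
\xi(u)=\Theta\big(\eta(u+\delta)\big),\qquad\Theta(y)=\int_0^y\chi\big(M^{-1}\log\log(3+y')\big)\,dy'.
\]
Its Hessian is
\[
D^2\xi=\Theta'\operatorname{diag}\Big(\frac1{u_i+\delta}\Big)+\Theta''\log\frac{u+\delta}c\otimes\log\frac{u+\delta}c.
\]
With $y=\eta(u+\delta)$ we have
\[
|\Theta''(y)|\le\frac C{M(3+y)\log(3+y)},\qquad u_i\log^2\frac{u_i+\delta}{c_i}\le C(3+y)\log(3+y).
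\]
As in \eqref{key}, the second part of the Hessian therefore contributes at most $C\mu/M$ to $|G_\xi|$. The first part contributes nonnegative integrands, by \eqref{Taylor}.

Since $f$ takes values in $S$, we may replace $u_*$ by $c$ in the definition of $\mathcal R$. The local Lipschitz property then gives
\[
D\xi(u)\cdot f(u)\le-\Theta'(y)\mathcal R(u+\delta)+C_M\delta|\log\delta|.
\]
Finally, $0\le\xi\le C(1+\eta)$ and $|J_\xi|\le C(1+|u|)^{q/4}|\nabla\sqrt u|$. The last function is integrable on $Q_T$, since $\sqrt u\in L^q(Q_T)$ by Lemma \ref{Sobolev}. The same bound shows that $J_\eta=\nabla m$.

Let $\delta\to0$ and then $M\to\infty$. Fatou's lemma for the first part of the Hessian, and dominated convergence for the other terms, give \eqref{local}.
\end{proof}

Below we take $c=u_\infty$. Thus $\eta=h(\cdot|u_\infty)$, and we write $H(t)=\int_\Omega\eta(u(t))$ and $H_0=\int_\Omega\eta(u_0)$.

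\begin{corollary}\label{conservation}
For a.e.\ $t>0$ we have $H(t)\le H_0$ and $\overline u(t)-u_\infty\in S$.
\end{corollary}

\begin{proof}
Let $b\in S^\perp$ and $j\in\mathbb Z$. Apply Lemma \ref{entropy} with $c=u_\infty e^{jb}$ and test functions independent of $x$. By \eqref{comparison} with $\lambda=0$,
\[
H(t)-H_0-j|\Omega|\,b\cdot(\overline u(t)-\overline u_0)\le0\qquad\text{for a.e. }t.
\]
Take $j=0$, and then let $j\to\pm\infty$ with $b$ in a basis of $S^\perp$.
\end{proof}

We can now exclude the boundary equilibria.

\begin{proposition}\label{decay}
We have $\operatorname*{ess\,lim}_{t\to\infty}H(t)=0$, and
\begin{equation}\label{Lq}
\lim_{t\to\infty}\|\sqrt u-\sqrt{u_\infty}\|_{L^q(\Omega\times(t,t+2))}=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{local}, $\D H+I\le0$, where $I=\int_\Omega(d_*\mu+\mathcal R(u))$. In the memory part of $\mu$ we keep only $s>t$, where $u(t-s)=u_0$. Jensen's inequality gives
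\begin{equation}\label{barrier}
I(t)\ge\mathcal P(u(t))+d_*|\Omega|\,k(t)\,h\big(\overline u_0\,|\,\overline u(t)\big),\qquad
\mathcal P(w):=\int_\Omega\big(d_*|\nabla\sqrt w|^2+\mathcal R(w)\big).
\end{equation}

Fix $\eps,\Lambda>0$. We claim that $\mathcal P$ has a positive infimum over all $w\ge0$ with $\sqrt w\in H^1$ and
\[
\overline w-u_\infty\in S,\qquad\int_\Omega\eta(w)\ge\eps,\qquad d_*|\Omega|\,h(\overline u_0|\overline w)\le\Lambda H_0.
\]
Since $\overline u_0>0$, the last condition confines $\overline w$ to a compact subset of $(0,\infty)^N$. Suppose that $\mathcal P(w_n)\to0$ for a sequence of such functions. By the Poincar\'e inequality, a subsequence of $\sqrt{w_n}$ converges in $H^1$ to a constant $\sqrt a$. Then $a>0$, $a-u_\infty\in S$ and $\mathcal R(a)=0$. By (A3) and \eqref{uinfty}, $a=u_\infty$. The Sobolev embedding now gives $\int_\Omega\eta(w_n)\to0$, a contradiction.

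Since $k(t)\to0$, the claim and \eqref{barrier} provide $T$ such that
\[
I(t)\ge\Lambda H_0\,k(t)\qquad\text{for a.e. }t>T\text{ with }H(t)\ge\eps.
\]
Let $t_1>4T$ and $\lambda=\Lambda k(t_1)$. Since $H\le H_0$ and $k$ decreases,
\[
\D H+\lambda H\le\lambda\eps+\lambda H_0(1-\one_T)\qquad\text{for }t<t_1.
\]
Apply \eqref{comparison} and the formula for $\int_0^t\ell_\lambda$. For a.e.\ $t\in(t_1/2,t_1)$ we get
\[
H(t)\le\eps+H_0E_\alpha\big(-\lambda(t-T)^\alpha\big)\le\eps+H_0E_\alpha\Big(-\frac{\Lambda}{4^\alpha\Gamma(1-\alpha)}\Big).
\]
The right-hand side does not depend on $t_1$, so this bound holds for a.e.\ $t>2T$. As $\eps$ and $\Lambda$ are arbitrary, $H(t)\to0$.

Let $0\le\zeta\in C_c^\infty(\R)$ equal $1$ on $[0,2]$. Then $\D^*\zeta\in L^1(\R)$, and dominated convergence gives
\[
\int_t^{t+2}I\le-\int_\R H(t+s)\,\D^*\zeta(s)\,ds\to0.
\]
Lemma \ref{Sobolev} with $r=1$ now yields \eqref{Lq}.
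\end{proof}

The next lemma bounds the history of the solution uniformly in $x$, although $u$ itself is not known to be bounded.

\begin{lemma}\label{history}
If $u_0$ is bounded, then for all $t>0$ and $0<\delta\le1$,
\[
\Big\|\int_\delta^\infty\big(1+|u|+\eta(u)\big)(t-s)\,\nu(s)\,ds\Big\|_\infty\le C\delta^{-2},
\]
with $C$ independent of $t$ and $\delta$.
\end{lemma}

\begin{proof}
Put $W(t)=1+\int_0^t\ell_1(s)m(t-s)\,ds$. Since $H\le H_0$ and $\ell_1\in L^1(0,\infty)$, the function $W$ is bounded and continuous with values in $L^1(\Omega)$.

Let $\phi\ge0$ be smooth with $\nabla\phi\cdot\mathbf n=0$, and put $y=\int_\Omega\eta(u)\phi\ge0$. From \eqref{local} and $\eta(u)\le m/d_*$ we get
\[
\D y+y\le\int_\Omega m\,(\Delta\phi+\phi/d_*).
\]
Apply \eqref{comparison}, and use $y\ge0$, $y_0\le C\int_\Omega\phi$ and $\int_\Omega\Delta\phi=0$. This gives
\[
\int_\Omega W(t)(\Delta\phi+C\phi)\ge0
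\]
for a.e.\ $t$, and by continuity for all $t$. Hence $s\mapsto e^{Cs}\int_\Omega W(t)e^{s\Delta}\phi$ is nondecreasing. It follows that
\[
W(t)\le e^Ce^{\Delta}W(t)\le C\|W(t)\|_1\le C.
\]
By \eqref{ML}, $\nu(s)\le C\delta^{-2}\ell_1(s)$ for $s\ge\delta$. Also $1+|u|+\eta(u)\le C(1+m)$. This bounds the part $s<t$ of the integral in the statement. The part $s>t$ is at most $Ck(\delta)$, because $u_0$ is bounded.
\end{proof}

\section{Regularity near the equilibrium}\label{sec:regularity}

In this section $u_0$ is bounded. Fix $M\ge3$ with $M>\sigma(u_\infty)$ and write $\varphi=\varphi^M$. Let $\mathcal B$ be a closed ball of small radius $2\rho$ around $u_\infty$, contained in $(0,\infty)^N\cap\{\sigma<M\}$.

A constant $c\in\mathcal B$ need not be an equilibrium, and then the reaction term is not controlled in the balance for $h(u|c)$. Following \cite{Fis17}, we use instead
\[
\eta_c(u)=h(u|c)+\log(c/u_\infty)\cdot(u-\varphi(u))=\eta(u)-\log(c/u_\infty)\cdot\varphi(u)+\text{const}.
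\]
Combine \eqref{local} with \eqref{renorm} for $\xi=\varphi_i$, and note that $D\varphi_i\cdot f$ is bounded. By \eqref{key}, we can fix $\rho$ so small that
\begin{equation}\label{localc}
\D\eta_c(u)-\dv J_{\eta_c}+\tfrac12d_*\mu\le C\qquad\text{for all }c\in\mathcal B.
\end{equation}

For $c\in\mathcal B$, $u\in\R^N_+$ and $z=\sqrt u-\sqrt c$, we have
\begin{gather}
|\eta_c(u)|+\sum_iu_i|\partial_i\eta_c(u)|^2\le C(|z|^2+|z|^p),\qquad|\eta_c(u)|\le C(1+\eta(u)),\label{elem1}\\
|z|\le C|u-c|,\qquad|\varphi(u)-c|\le C|z|,\qquad|u-\varphi(u)|\le C|z|^2.\label{elem2}
\end{gather}
Indeed, the first expression in \eqref{elem1} vanishes quadratically at $u=c$, is locally bounded, and grows at most like $|u|\log^2|u|$. The last inequality holds because $|z|^2\ge C^{-1}(1+|u|)$ when $\sigma(u)\ge M$.

For $X=(x,t)$ and $Y=(y,t')$, put $\dist(X,Y)=|x-y|+|t-t'|^{\alpha/2}$. For $0<r\le1$ and $\tau=r^{2/\alpha}$, define
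\[
Z_r(X)=(\Omega\cap B_r(x))\times(t-\tau,t+\tau),\qquad
\|w\|_{a,r}=\sup_{X\in\overline\Omega\times\R}\Big(\frac1{r^d\tau}\int_{Z_r(X)}|w|^a\Big)^{1/a}.
\]
We often use that $\Omega\cap B_{2r}(x)$, for any $x\in\R^d$, is covered by a bounded number of balls of radius $r$ centred in $\overline\Omega$.

Call a function $c:\overline\Omega\times[T,\infty)\to\mathcal B$ an \emph{$(\eps,r,T)$-approximation} if
\begin{equation}\label{approximation}
|c(X)-c(Y)|\le\eps\Big(\frac{\dist(X,Y)}r\Big)^{1/2}\ \text{ for all }X,Y,\qquad
\|(\sqrt u-\sqrt c)\one_T\|_{p,r}\le\eps.
\end{equation}

\begin{lemma}\label{improve}
There are $\theta\in(0,\frac14]$, $\eps_*\in(0,\frac12]$ and $C_*>0$ with the following property. Let $0<\eps\le\eps_*$, $0<\delta\le1$, $0<r\le\eps\delta$ and $T\ge0$. If $c$ is an $(\eps,r,T)$-approximation with $|c-u_\infty|\le\rho$, then there is an $(\eps/2,\theta r,T+4\delta)$-approximation $\tilde c$ with $|\tilde c-c|\le C_*\eps$.
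\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\eps,\delta,r,T$ or $c$. Put $z=\sqrt u-\sqrt c$. Note that $\tau\le r^2\le\delta/4$ and $r^2\delta^{-2}\le\eps^2$.

\smallskip
{\bf Step 1: a Caccioppoli inequality.} We show that
\begin{equation}\label{Cacc}
r^2\|\mu\one_{T+2\delta}\|_{1,r}\le C\eps^2,\qquad\|z\one_{T+2\delta}\|_{q,r}\le C\eps.
\end{equation}
Every cylinder $Z_r(X)$ that meets $\{t>T+2\delta\}$ has a centre $X=(x_0,t_0)$ with $t_0\ge T+\delta$. Fix such a centre, and put $c_0=c(X)$ and $z_0=\sqrt u-\sqrt{c_0}$.

Let $\phi(x)$ be a standard cutoff between $B_r(x_0)$ and $B_{2r}(x_0)$. Let $\zeta(t)$ be one between $\{|t-t_0|<\tau\}$ and $\{|t-t_0|<2\tau\}$. Since $\tau^\alpha=r^2$, scaling gives
\[
\zeta+r^2|\D^*\zeta|\le C\omega,\qquad\omega(t):=\big(1+|t-t_0|/\tau\big)^{-1-\alpha}.
\]
Test \eqref{localc} for $c_0$ with $\phi^2\zeta$. By \eqref{elem1} and Young's inequality,
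\[
|J_{\eta_{c_0}}\cdot\nabla\phi^2|\le\tfrac14d_*\phi^2\mu+C|\nabla\phi|^2(|z_0|^2+|z_0|^p).
\]
With $U=\Omega\cap B_{2r}(x_0)$ we obtain
\begin{equation}\label{tails}
\frac{r^2}{r^d\tau}\int_Q\phi^2\zeta\mu\le Cr^2+\frac C{r^d\tau}\int_T^\infty\!\!\int_U\omega\,(|z_0|^2+|z_0|^p)+\frac C{r^d\tau}\int_{-\infty}^T\int_U\omega\,(1+\eta(u)).
\end{equation}
For $t<T$ we have $t_0-t\ge\delta$ and $\omega(t)/\tau\le Cr^2\nu(t_0-t)$. By Lemma \ref{history}, the last term is at most $Cr^2\delta^{-2}\le C\eps^2$.

On $U\times(T,\infty)$, the H\"older condition in \eqref{approximation} and the boundedness of $c$ give
\[
|z_0|^2+|z_0|^p\le C(|z|^2+|z|^p)+C\eps^2\big(1+|t-t_0|/\tau\big)^{\alpha/2}.
\]
Splitting the time axis into intervals of length $\tau$, we bound the middle term of \eqref{tails} by $C\eps^2\sum_{j\ge0}(1+j)^{-1-\alpha/2}$. So the left-hand side of \eqref{tails} is at most $C\eps^2$. This is the first bound in \eqref{Cacc}.

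Lemma \ref{Sobolev}, applied to $\phi z_0$ on $(t_0-\tau,t_0+\tau)$, now gives $(r^d\tau)^{-1}\int_{Z_r(X)}|z_0|^q\le C\eps^q$. Since $|z-z_0|\le C\eps$ on $Z_r(X)$, the second bound follows.

\smallskip
{\bf Step 2: a linear equation with quadratic error.} Let $\beta(t)\in[0,1]$ be smooth, with $\beta=0$ for $t\le T+2\delta$, $\beta=1$ for $t\ge T+3\delta$, and $|\beta'|\le C/\delta$. The function $v=\beta(\varphi(u)-u_\infty)$ is bounded by $C$. By \eqref{renorm} and \eqref{product},
\[
\D v_i-d_i\Delta v_i=\dv F_i+g_i,\qquad F_i=\beta\sum_j(d_j-d_i)\partial_j\varphi_i(u)\nabla u_j,\qquad|g_i|\le C\beta\mu+C\delta^{-\alpha}.
\]
All terms vanish for $t\le T+2\delta$. The field $F_i$ also vanishes where $\sigma(u)\le M$, and $|z|\ge1/C$ elsewhere. Hence $|F_i|\le C\beta|z||\nabla\sqrt u|$. By \eqref{Cacc} and the Cauchy--Schwarz inequality,
\[
r\|F\|_{1,r}+r^2\|g\|_{1,r}\le C\eps^2.
\]

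Let $P_s$ be as in Lemma \ref{Duhamel}, with $L=0$. Extend functions by zero outside $\Omega$. By \eqref{Gauss}, for $s\le1$ the operators $P_s$ and $\sqrt s\,P_s\dv$ are dominated by convolutions on $\R^{d+1}$ with kernels of mass at most $C$. They are therefore uniformly bounded for $\|\cdot\|_{1,r}$. Lemma \ref{Duhamel} gives
\begin{equation}\label{quadratic}
\|v-P_{r^2}v\|_{1,r}\le C\int_0^{r^2}\big(s^{-1/2}\|F\|_{1,r}+\|g\|_{1,r}\big)\,ds\le C\eps^2.
\end{equation}

\smallskip
{\bf Step 3: the new approximation.} Put $\tilde c=u_\infty+P_{r^2}v$, and let $X=(x_0,t_0)$ with $t_0\ge T+4\delta$. Since $P_{r^2}$ preserves constants, each of $\tilde c(X)-c(X)$, $r\nabla\tilde c(X)$ and $\tau\partial_t\tilde c(X)$ is the integral of $v(Y)+u_\infty-c(X)$ against a kernel. By \eqref{stable} and \eqref{Gauss}, these kernels are bounded at $Y=(y,t)$ by
\[
\frac C{r^d\tau}\,e^{-|x_0-y|^2/(Cr^2)}\,\omega(t).
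\]
The region $t<T+3\delta$ contributes at most $C(\tau/\delta)^\alpha\le C\eps^2$, because $v$ is bounded. For $t\ge T+3\delta$, \eqref{elem2} and \eqref{approximation} give
\[
|v(Y)+u_\infty-c(X)|=|\varphi(u(Y))-c(X)|\le C|z(Y)|+\eps\big(\dist(X,Y)/r\big)^{1/2}.
\]
Cover this region by cylinders $Z_r$. The resulting series converges, since the last term grows in time only like $(|t-t_0|/\tau)^{\alpha/4}$. We obtain
\begin{equation}\label{smooth}
|\tilde c-c|+r|\nabla\tilde c|+\tau|\partial_t\tilde c|\le C_*\eps\qquad\text{for }t\ge T+4\delta.
\end{equation}
In particular, $\tilde c$ takes values in $\mathcal B$ if $C_*\eps_*\le\rho$.

If $\dist(X,Y)\le r$, the derivative bounds give $|\tilde c(X)-\tilde c(Y)|\le C\eps\dist(X,Y)/r$. Here we use that the intrinsic and Euclidean distances in $\Omega$ are comparable. If $\dist(X,Y)\ge r$, we compare $\tilde c$ with $c$ instead. In both cases
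\[
|\tilde c(X)-\tilde c(Y)|\le C\eps\Big(\frac{\dist(X,Y)}r\Big)^{1/2}=C\theta^{1/2}\eps\Big(\frac{\dist(X,Y)}{\theta r}\Big)^{1/2}.
\]
Fix $\theta\le\frac14$ with $C\theta^{1/2}\le\frac12$. This gives the required H\"older condition.

\smallskip
{\bf Step 4: the new error.} Let $\tilde z=(\sqrt u-\sqrt{\tilde c})\one_{T+4\delta}$. For $t>T+4\delta$, \eqref{elem2} gives
\[
|\tilde z|\le C|\varphi(u)-\tilde c|+C|u-\varphi(u)|\le C|v-P_{r^2}v|+C|z|^2.
\]
Thus $\|\tilde z\|_{1,r}\le C\eps^2$ by \eqref{quadratic}. Also $\|\tilde z\|_{q,r}\le C\eps$ by \eqref{Cacc} and \eqref{smooth}. Define $a\in(0,1)$ by $1/p=a+(1-a)/q$. H\"older's inequality yields
\[
\|\tilde z\|_{p,\theta r}\le\theta^{-(d+2/\alpha)/p}\|\tilde z\|_{p,r}\le C\theta^{-(d+2/\alpha)/p}\eps^{1+a}.
\]
This is at most $\eps/2$ if $\eps_*$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For the last part of the theorem we need the following spectral gap.

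\begin{lemma}[{\cite[Lemma 3.3]{Tang}}]\label{gap}
Let $f$ be given by \eqref{massaction}, let $u_\infty$ be a positive complex balanced equilibrium, and put $L=Df(u_\infty)$. There is $\lambda>0$ such that
\[
\sum_i\frac1{u_{i,\infty}}\int_\Omega\big(d_i|\nabla v_i|^2-(Lv)_iv_i\big)\ge\lambda\sum_i\frac{\|v_i\|_2^2}{u_{i,\infty}}
\]
for all $v\in H^1(\Omega)^N$ with $\overline v\in S=\operatorname{span}\{y_r'-y_r\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Propositions \ref{existence} and \ref{decay}.

\smallskip
{\bf Part (iii).} Let $0<\eps\le\eps_*$ satisfy $2C_*\eps\le\rho$. By \eqref{Lq}, the constant $c_0=u_\infty$ is an $(\eps,\eps,T_0)$-approximation if $T_0$ is large. Put
\[
\eps_j=2^{-j}\eps,\qquad\delta_j=2^{-j},\qquad r_j=\theta^j\eps,\qquad T_{j+1}=T_j+4\delta_j.
\]
Then $r_j\le\eps_j\delta_j$ and $T_j\le T_0+8$. Lemma \ref{improve} produces inductively $(\eps_j,r_j,T_j)$-approximations $c_j$ with $|c_{j+1}-c_j|\le C_*\eps_j$. The induction continues because $|c_j-u_\infty|\le2C_*\eps\le\rho$.

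So $c_j$ converges uniformly on $\overline\Omega\times[T_0+8,\infty)$. Covering $\Omega\times(t,t+1)$ by cylinders $Z_{r_j}$ shows that
\[
\|\sqrt u-\sqrt{c_j}\|_{L^p(\Omega\times(t,t+1))}\le C\eps_j\qquad\text{for }t\ge T_0+8.
\]
The limit is therefore $u$, after a change on a null set. For $t\ge T_0+8$ we have $|u-c_j|\le2C_*\eps_j$. Hence $|u(X)-u(Y)|\le C\eps_j$ whenever $\dist(X,Y)\le r_j$, which is H\"older continuity. The case $j=0$ gives $|u-u_\infty|\le2C_*\eps$. Since $\eps$ can be arbitrarily small, $u(t)\to u_\infty$ uniformly.

\smallskip
{\bf Part (iv).} Let $A=-\operatorname{diag}(d_i)\Delta-L$ and $\mathcal Y=\{v\in L^\infty(\Omega)^N:\overline v\in S\}$. The range of $L$ lies in $S$, so $e^{-sA}$ preserves $\mathcal Y$. By Lemma \ref{gap}, it decays exponentially there in the $L^2$ norm. It is bounded on $L^\infty$ for $s\le1$, and $e^{-A}$ maps $L^2$ to $L^\infty$. Therefore $\|e^{-sA}\|_{\mathcal Y\to\mathcal Y}\le Ce^{-\lambda s}$. By \eqref{stable}, the operators $K(t)=\int_0^\infty\gamma_s(t)e^{-sA}\,ds$ on $\mathcal Y$ satisfy
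\begin{equation}\label{K}
\|K(t)\|\le C\ell_\lambda(t),\qquad\int_0^\infty K(t)\,dt=\int_0^\infty e^{-sA}\,ds=A^{-1}.
\end{equation}
With $v_0=u_0-u_\infty\in\mathcal Y$, the function $w=A^{-1}v_0$ solves \eqref{profile}. It is unique by Lemma \ref{gap}.

Put $v=u-u_\infty$. Given a small $\eps>0$, choose $T$ with $\|v(t)\|_\infty\le\eps$ for $t\ge T$. By Lemma \ref{isweak},
\[
\D v+Av=\mathcal N(v):=f(u_\infty+v)-Lv\qquad\text{for }t>T.
\]
Here $\mathcal N(v)\in S$ and $|\mathcal N(v)|\le C|v|^2$. Let $\beta(t)\in[0,1]$ be smooth, with $\beta=0$ for $t\le T+1$ and $\beta=1$ for $t\ge T+2$. By \eqref{product}, $V=\beta v$ solves
\[
\D V+AV=g:=\beta\mathcal N(v)+b,\qquad b(t)=\int_0^\infty\big(\beta(t)-\beta(t-s)\big)v(t-s)\nu(s)\,ds.
\]
By Corollary \ref{conservation}, the averages of $V$ and $g$ lie in $S$.

The function $b$ vanishes for $t\le T+1$. It is bounded: for $s<1$ use $|v(t-s)|\le\eps$, and for $s>1$ use Lemma \ref{history}. That lemma also shows that $\int_0^{T+2}|v(t')|\,dt'\in L^\infty(\Omega)$. For $t>T+3$ we therefore have, in $L^\infty(\Omega)$,
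\begin{equation}\label{source}
b(t)=k(t)v_0+\int_0^{T+2}(1-\beta(t'))v(t')\nu(t-t')\,dt'=k(t)v_0+O(t^{-1-\alpha}).
\end{equation}

Letting $s\to\infty$ in Lemma \ref{Duhamel} gives $V=K*g$. By \eqref{ML}, $\ell_\lambda*(1+\cdot)^{-\alpha}\le C(1+t)^{-\alpha}$. So the finite quantity $\Phi(t_1)=\sup_{0\le t\le t_1}(1+t)^\alpha\|V(t)\|_\infty$ satisfies
\[
\Phi(t_1)\le C\eps\,\Phi(t_1)+C_T,
\]
where $C$ is independent of $\eps$ and $T$, and neither constant depends on $t_1$. For small $\eps$ we get $\|V(t)\|_\infty=O(t^{-\alpha})$. Together with \eqref{source}, this gives $g(t)=k(t)v_0+O(t^{-2\alpha})$.

Finally, by \eqref{K},
\begin{align*}
V(t)-k(t)w={}&\int_0^{t/2}K(s)\big(g(t-s)-k(t)v_0\big)\,ds\\
&+\int_{t/2}^tK(s)g(t-s)\,ds-k(t)\int_{t/2}^\infty K(s)v_0\,ds.
\end{align*}
In the first integral the bracket is $O(t^{-2\alpha}+st^{-1-\alpha})$, and $\int_0^ts\ell_\lambda(s)\,ds=O(t^{1-\alpha})$. In the second, $\|K(s)\|=O(t^{-1-\alpha})$ and $\int_0^t\|g\|_\infty=O(t^{1-\alpha})$. In the third, $\int_{t/2}^\infty\|K\|=O(t^{-\alpha})$. All three terms are thus $O(t^{-2\alpha})$, which proves \eqref{expansion}.
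\end{proof}

\section{The role of the memory}\label{sec:memory}

The entropy conditions alone do not give convergence when $\alpha=1$.

\begin{proposition}
There is $f$ satisfying {\rm(A1)--(A3)}, with $N=2$, $S=\R^2$ and $u_*=(1,1)$, for which $u'=f(u)$ has a positive solution converging to a point of $\partial\R^2_+$.
\end{proposition}

\begin{proof}
Take
\[
f(u)=u_1^2u_2^2\,\big(-\log u_2-u_1\log u_1,\ \log u_1-u_1\log u_2\big).
\]
This field extends to a $C^1$ field on $\R^2_+$ that vanishes on the boundary, and $f(u)\cdot\log u=-u_1^3u_2^2|\log u|^2$. So (A1)--(A3) hold.

In the region $0<u_1\le1$, $u_2\ge e$ we have $\log u_2+u_1\log u_1\ge\frac12\log u_2$. Both components of a solution decrease there, and
\[
0\le\frac{du_2}{du_1}\le2|\log u_1|+2u_1.
\]
The right-hand side has integral $3$ over $(0,1)$. The solution starting at $(1,6)$ therefore satisfies $u_2\ge3$ for all times. Since $u_1'\le-u_1^2$, we have $u_1\to0$.
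\end{proof}

For the same $f$ and the same data, Theorem \ref{main} gives convergence to $(1,1)$ for every $\alpha<1$. The term in \eqref{barrier} that is responsible for this carries the factor $1/\Gamma(1-\alpha)$, which vanishes as $\alpha\to1$. Our argument thus gives no information on the conjecture for $\alpha=1$. We also make no claim about uniqueness of renormalised solutions, or about their boundedness before the time $T$ in Theorem \ref{main}(iii).

\end{document}
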